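\documentclass[11pt,a4paper,reqno]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[T1]{fontenc}
\usepackage[colorlinks=true,citecolor=blue]{hyperref}
\numberwithin{equation}{section}

\newcommand{\qs}{\mathbb{Q}}
\newcommand{\KK}{\mathbb{K}}
\newcommand{\bz}{\bar z}
\newcommand{\bp}{\mathbf{p}}
\newcommand{\ba}{\mathbf{a}}
\newcommand{\sU}{\mathsf{U}}
\newcommand{\sG}{\mathsf{G}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cZ}{\mathcal{Z}}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\cyc}{cyc}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{propo}[Theorem]{Proposition}
\newtheorem{Lemma}[Theorem]{Lemma}

\begin{document}

\title[Vertex and face degrees in bipartite planar maps]
{The three degree distributions in bipartite planar maps: white vertices, black vertices and faces}
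\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give an explicit system of equations for the generating function of bipartite planar maps counted by the degrees of their white vertices, of their black vertices, and of their faces. When face degrees are forgotten, it reduces to the blossom tree equations of Bousquet-M\'elou and Schaeffer. More generally, we characterize the generating function of planar factorizations into any number of permutations, with all cycle types recorded.

It follows that planar maps with arbitrary sets of allowed vertex and face degrees can be counted in polynomial time. It also follows that, for bounded vertex degrees, the generating function remains algebraic when the degrees of any fixed number of faces are recorded. The proofs use characters of the symmetric group and formal power series only.
\end{abstract}

\maketitle

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
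\section{Introduction}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

A bipartite planar map has three degree distributions: those of its white vertices, of its black vertices and of its faces. They play symmetric roles, being the cycle types of three permutations whose product is the identity. Tutte counted these maps according to one distribution in 1962~\cite{Tutte}. Forty years later, Bousquet-M\'elou and Schaeffer~\cite{BMS} took two of them into account, by a bijection with blossom trees, for maps rooted at a vertex of degree~$2$. Eynard obtained the same parametrization from matrix integrals, and his solution covers all root degrees~\cite[Ch.~8]{Eynard}. Several other bijective proofs and refinements are now available~\cite{AB,BF,BDG}. The present paper takes all three distributions into account.

Two lines of work give partial information on the third one. The first is the theory of weighted double Hurwitz numbers, solved by Bonzom, Chapuy, Charbonnier and Garcia-Failde~\cite{BCCG} and by Bychkov, Dunin-Barkowski, Kazarian and Shadrin~\cite{BDKS}. It allows any number of permutations and records two cycle types in full, but retains only the \emph{number} of cycles of the other permutations. The second deals with dual maps having a mixed or alternating boundary~\cite{BC,BEL}, which is a close relative of a marked face. For one alternating boundary and bounded degrees, Baillard, Carrance and Eynard prove algebraicity~\cite{BCE}, and Chebasov solves the case of two boundaries for constellations~\cite{Chebasov}.

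Maps in which all vertices and all faces are weighted are known in physics as \emph{dually weighted graphs}. Starting from a character expansion of Di Francesco and Itzykson~\cite{DFI}, Kazakov, Staudacher and Wynter reduced such models to Riemann--Hilbert problems, and solved some of them~\cite{KSW1,KSW2}; see also~\cite{KoSW} for branched coverings. Their work is the closest to ours. It is not rigorous, however: it assumes that the characters have a suitable limit and that one partition dominates the sum. Moreover, its authors restrict their equations to maps with even vertex and face degrees, having observed that their saddle point ansatz gives a wrong answer for ordinary tetravalent maps~\cite[Sec.~5 and~6]{KSW1}.

\medskip
We obtain a system of equations in formal power series that is valid for all weights and determines its solution order by order. To our knowledge, no such characterization has been proved before, even for (unicoloured) planar maps counted by vertex and face degrees. The system is infinite, and its solution is not algebraic in general. This cannot be avoided, since triangulations with vertex degrees at most~$6$ already lead to modular forms~\cite{ES}. Our proof is not bijective, and we do not discuss singularities.

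\medskip
Let us say where the ingredients come from. The idea of determining a ratio of Schur functions from the rule for multiplying by a power sum is that of~\cite{KSW1}, and our Equation~\eqref{eq:sym2} is a formal counterpart of their Eq.~(3.5). Equation~\eqref{eq:sym1} comes from a discrete loop equation of the type introduced by Nekrasov~\cite{Nekrasov}; see also~\cite{BGG}. The two assumptions of the physics approach are replaced here by Propositions~\ref{pro:regular} and~\ref{pro:mult}. The former is a form of the approximate factorization of characters studied by \'Sniady~\cite{Sniady}, and we prove it directly. Finally, for a \emph{given} weight function $G$, Equation~\eqref{eq:main1} is in substance the spectral curve of~\cite{BCCG,BDKS}. In our system $G$ is one of the unknowns.

A plan of the paper follows the statement of the results.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
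\section{A first look at the results}
\label{sec:results}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

We first fix some terminology. A planar map is a connected multigraph with at least one edge, embedded in the sphere and taken up to orientation preserving homeomorphism. It is rooted by choosing an oriented edge, and the root face lies on the right of this edge. Bipartite maps come with a proper colouring of their vertices in black and white, and their root edge starts from a black vertex.

For a ring $K$, we denote by $K[[z]]$ and $K((z))$ the rings of power series and Laurent series in $z$. The notation $[z^i]$ extracts a coefficient, while $[z^{>0}]$, $[z^{\le 0}]$, etc., select the terms whose exponent lies in the indicated range.

%============================================================
\subsection{Restricted degrees and marked faces}
%============================================================

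Here are two consequences of our theorems that can be stated without further notation.

\begin{propo}[Restricted degrees]\label{pro:algo}
Given $n$ and three subsets $D_1,D_2,D_3$ of $\{1,\dots,n\}$, one can compute in time polynomial in $n$ the number of rooted bipartite planar maps with $n$ edges whose white degrees lie in $D_1$, whose black degrees lie in $D_2$, and whose face half-degrees lie in $D_3$. The same holds for rooted planar maps with given sets of allowed vertex degrees and face degrees.
\end{propo}

By contrast, the classical character formula for these numbers involves a sum over all partitions of $n$.

\begin{propo}[Marked faces]\label{pro:marked}
Fix $d\ge1$ and $r\ge0$. Consider rooted bipartite planar maps with vertex degrees at most $d$, in which $r$ distinct non-root faces are marked and numbered from $1$ to $r$. Let $t$ count edges, and let $x_k$ (resp.~$y_k$) count white (resp.~black) vertices of degree $k$. Let $v_0$ record the half-degree of the root face, and $v_1,\dots,v_r$ those of the marked faces. The resulting generating function is algebraic over $\qs(t,x_1,\dots,x_d,y_1,\dots,y_d,v_0,\dots,v_r)$.
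\end{propo}

For $r=0$, an explicit expression is given in Proposition~\ref{pro:rootface}.

%============================================================
\subsection{The three degree distributions}
%============================================================

Give a bipartite map a weight $t$ per edge, $x_k$ per white vertex of degree $k$, $y_k$ per black vertex of degree $k$, and $f_k$ per face of degree $2k$. Let $M$ be the generating function of rooted bipartite planar maps. Let $M_k^\circ$ (resp.~$M_k^\bullet$) count those in which the white (resp.~black) end of the root edge has degree $k$, and let $M_k^\diamond$ count those whose root face has degree $2k$.

Let $K$ be the ring of polynomials over $\qs$ in the $x_k$, $y_k$, $f_k$ and $1/f_1$. Our system has three unknowns,
\[
W(z)\in K[[t,z]],\qquad B(z)\in tz\,K[1/z][[t]],\qquad G(c)\in K[[t,c]].
\]
We write
\[
X=f_1z+B(z),\qquad Y=\frac1z+W(z),
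\]
and define
\begin{align}
\Theta(z)&=[z^{>0}]\sum_{k\ge1}x_kX^k+[z^{\le0}]\sum_{k\ge1}t^ky_kY^k,\label{eq:Theta}\\
U(c)&=c\,\exp\bigg(-\sum_{j\ge1}\frac1{j\,c^j}\,[z^{-1}]\,\Theta^j\,\frac{X'}X\bigg).\label{eq:U}
\end{align}
Derivatives are taken at fixed $t$, and computations take place in $K((z))[[t]]$ or in $K((c))[[t]]$. At $t=0$, both $X$ and $\Theta$ lie in $zK[[z]]$. Hence they can be substituted in any power series, and $U$ belongs to $c+tK[1/c][[t]]$. Here is our central result.

\begin{Theorem}\label{thm:main}
There is a unique triple $(W,B,G)$ such that
\begin{align}
XY&=G(\Theta),\label{eq:main1}\\
[c^{-1}]\,(G/U)^k&=kf_k\qquad\text{for all }k\ge1.\label{eq:main2}
\end{align}
The generating functions of bipartite planar maps, counted by their three degree distributions, are then
\begin{align*}
M&=\frac12\,[z^{-1}]\,\Theta^2\,\frac{X'}X, &
M_k^\diamond&=-\frac{f_k}k\,[c^{-1}]\,(U/G)^k,\\
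M_k^\circ&=x_k\,[z^{-1}]\,\Theta X^{k-1}X', &
M_k^\bullet&=-t^ky_k\,[z^{-1}]\,\Theta Y^{k-1}Y'.
\end{align*}
Moreover, $U$ has no constant term in $c$.
\end{Theorem}

\noindent{\bf Remarks}\\
{\bf 1.} When $f_k=1$ for all $k$, one has $G=1+c$. The series $W$ and $B$ then count blossom trees, and the expression of $M_2^\bullet$ becomes the main theorem of~\cite{BMS}. This is checked in Section~\ref{sec:blossom}.\\
{\bf 2.} Take $y_2=1$ and $y_k=0$ for $k\ne2$, and erase the black vertices. The theorem then counts all rooted planar maps, with a weight $t^2$ per edge, $x_k$ per vertex of degree $k$ and $f_k$ per face of degree $k$.\\
{\bf 3.} Negative powers of $f_1$ cancel in the four generating functions. To forbid faces of degree $2$, one sets $f_1=0$ at the end.

%============================================================
\subsection{Planar factorizations}
%============================================================

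Theorem~\ref{thm:main} will be derived from a more general and more symmetric statement. Fix $m\ge1$. A \emph{planar factorization} of size $n\ge 1$ is a tuple $(\sigma_1,\dots,\sigma_m)$ of permutations of $\{1,\dots,n\}$ that generates a transitive group and satisfies
\[
\sigma_1\cdots\sigma_m=\mathrm{id},\qquad\sum_{i=1}^m\big(n-\cyc(\sigma_i)\big)=2n-2,
\]
where $\cyc$ is the number of cycles. Give it the weight $t^n/n!$, multiplied by $p_{i,k}$ for each cycle of length $k$ in $\sigma_i$. Let $F$ be the sum of all these weights. Its coefficients are the Hurwitz numbers of genus zero with $m$ arbitrary ramification profiles.

\begin{Theorem}\label{thm:sym}
Let $K$ be a $\qs$-algebra containing the $p_{i,k}$, in which the $p_{i,1}$ are invertible. There exist unique series $U\in c+tc^{-1}K[1/c][[t]]$ and $G_1,\dots,G_m\in K[[t,c]]$ such that
\begin{align}
U&=c-t\,[c^{<0}]\,\frac{G_1\cdots G_m}U,\label{eq:sym1}\\
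[c^{-1}]\,(G_i/U)^k&=k\,p_{i,k}\qquad\text{for }1\le i\le m\text{ and }k\ge1.\label{eq:sym2}
\end{align}
The generating function of planar factorizations is given by
\begin{equation}\label{eq:sym3}
t\,\frac{\partial F}{\partial t}=-[c^{-1}]\,U,\qquad
k^2\,\frac{\partial F}{\partial p_{i,k}}=-[c^{-1}]\,(U/G_i)^k.
\end{equation}
\end{Theorem}

For $m=3$, planar factorizations encode bipartite planar maps with labelled edges, the cycles of $\sigma_1,\sigma_2,\sigma_3$ being the white vertices, black vertices and faces~\cite[Ch.~1]{LZ}. Thus, with $(p_{1,k},p_{2,k},p_{3,k})=(x_k,y_k,f_k)$,
\begin{equation}\label{eq:rooting}
M=t\frac{\partial F}{\partial t},\quad
M_k^\circ=kx_k\frac{\partial F}{\partial x_k},\quad
M_k^\bullet=ky_k\frac{\partial F}{\partial y_k},\quad
M_k^\diamond=kf_k\frac{\partial F}{\partial f_k}.
\end{equation}
Solving~\eqref{eq:sym1}--\eqref{eq:sym2} up to order $3$ gives the expected $1$, $3$ and $12$ rooted maps:
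\begin{multline*}
M=t\,x_1y_1f_1+t^2\big(x_2y_2f_1^2+x_2y_1^2f_2+x_1^2y_2f_2\big)
+t^3\big(x_3y_3f_1^3+x_3y_1^3f_3+x_1^3y_3f_3\big)\\
+3t^3\big(x_3y_1y_2f_1f_2+x_1x_2y_3f_1f_2+x_1x_2y_1y_2f_3\big)+O(t^4).
\end{multline*}

\medskip
\noindent{\bf Plan of the paper.}
In Section~\ref{sec:ribbons} we study how a Schur function varies when a ribbon is added to its partition. In Section~\ref{sec:fact} we sum over partitions and prove Theorem~\ref{thm:sym}. A change of variables then gives Theorem~\ref{thm:main} in Section~\ref{sec:maps}. The two applications, Propositions~\ref{pro:marked} and~\ref{pro:algo}, are proved in Sections~\ref{sec:marked} and~\ref{sec:algo}.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Partitions and ribbons}
\label{sec:ribbons}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

Let $\lambda$ be a partition of $n$. We denote by $H_\lambda$ the product of its hook lengths, and by $\kappa(\square)$ the content (column minus row) of a cell. Let $\chi^\lambda$ be the associated irreducible character of $\mathcal S_n$, and let $s_\lambda(\bp)$ be the Schur function, written in terms of the power sums $\bp=(p_1,p_2,\dots)$. With $\hbar$ a new indeterminate, set
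\begin{equation}\label{eq:omega}
\omega_\lambda(\bp)=\hbar^nH_\lambda\,s_\lambda(\bp/\hbar)
=\sum_{\sigma\in\mathcal S_n}\frac{\chi^\lambda(\sigma)}{\chi^\lambda(\mathrm{id})}\,\hbar^{n-\cyc(\sigma)}\,p_\sigma,
\end{equation}
where $p_\sigma$ has one factor $p_k$ for each cycle of length $k$.

A \emph{$k$-ribbon} $\xi$ is a connected skew shape with $k$ cells and no $2\times2$ square. Its sign $\sgn\xi$ is $+1$ if it has an odd number of rows, and $-1$ otherwise. Its contents are $k$ consecutive integers $\kappa_{\min}(\xi),\dots,\kappa_{\max}(\xi)$. In our normalization, the Murnaghan--Nakayama rule~\cite[Sec.~7.17]{Stanley} and its adjoint read
\begin{equation}\label{eq:MN}
p_k\,\omega_\lambda=\hbar^{1-k}\sum_{\nu=\lambda+\xi}\sgn\xi\,\frac{H_\lambda}{H_\nu}\,\omega_\nu,
\qquad
k\,\frac{\partial\omega_\lambda}{\partial p_k}=\hbar^{k-1}\sum_{\nu=\lambda-\xi}\sgn\xi\,\frac{H_\lambda}{H_\nu}\,\omega_\nu .
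\end{equation}
The sums run over the partitions $\nu$ obtained from $\lambda$ by adding, or removing, a $k$-ribbon.

%============================================================
\subsection{Sums over ribbons as residues}
%============================================================

Let
\[
U_\lambda(c)=c\prod_{\square\in\lambda}\bigg(1-\frac{\hbar^2}{(c-\hbar\kappa(\square))^2}\bigg).
\]
Up to scaling, $1/U_\lambda$ is the Cauchy transform of Kerov's transition measure. In this section, rational functions of $c$ are expanded at $c=\infty$, so that $[c^{-1}]$ is the sum of their finite residues. The following lemma is a variant of Frobenius' formula for the character of a cycle.

\begin{Lemma}\label{lem:ribbon}
For any polynomial $\pi$ and any $k\ge1$, the following sums over $k$-ribbons satisfy
\begin{align}
\sum_{\nu=\lambda+\xi}\sgn\xi\,\frac{H_\lambda}{H_\nu}\,\pi(\hbar\kappa_{\min}(\xi))
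&=\frac{\hbar^{k-1}}k\,[c^{-1}]\,\pi(c)\prod_{i=0}^{k-1}\frac1{U_\lambda(c+i\hbar)},\label{eq:add}\\
\sum_{\nu=\lambda-\xi}\sgn\xi\,\frac{H_\lambda}{H_\nu}\,\pi(\hbar\kappa_{\max}(\xi))
&=-\frac{\hbar^{-k-1}}k\,[c^{-1}]\,\pi(c)\prod_{i=0}^{k-1}U_\lambda(c-i\hbar).\label{eq:remove}
\end{align}
\end{Lemma}

\begin{proof}
After rescaling $c$, we may take $\hbar=1$. Choose $N\ge|\lambda|+k$. Let $l_j=\lambda_j-j$ for $1\le j\le N$, and $\Phi(c)=\prod_j(c-l_j)$. Then
\[
\frac1{H_\lambda}=\frac{\prod_{i<j}(l_i-l_j)}{\prod_j(l_j+N)!}
\qquad\text{and}\qquad
U_\lambda(c)=(c+N)\,\frac{\Phi(c-1)}{\Phi(c)}.
\]
The first identity is classical~\cite[Sec.~7.21]{Stanley}, and the second follows by adding the cells one at a time. Hence
\begin{align*}
\prod_{i=1}^k\frac1{U_\lambda(c+i)}&=\frac{\Phi(c+k)}{\Phi(c)\,(c+N+1)\cdots(c+N+k)},\\
\prod_{i=0}^{k-1}U_\lambda(c-i)&=\frac{\Phi(c-k)}{\Phi(c)}\,(c+N)\cdots(c+N-k+1).
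\end{align*}
As $-N,\dots,-N+k-1$ are roots of $\Phi$, the poles of both functions are simple and lie among the $l_j$.

Adding a $k$-ribbon means replacing some $l_j$ by $l_j+k$, provided this value is not already taken. The ribbon has contents $l_j+1,\dots,l_j+k$, and its sign is that of the permutation which sorts the new sequence. By the formula for $1/H_\lambda$, the residue of the first function at $l_j$ is $k\sgn\xi\,H_\lambda/H_\nu$ if this move is allowed, and $0$ otherwise. Multiplying by $\pi(c+1)$ and summing the residues gives~\eqref{eq:add}.

Removing a $k$-ribbon means replacing $l_j$ by $l_j-k$, provided this value is not taken and is at least $-N$. The largest content of the ribbon is $l_j$. The residue of the second function at $l_j$ is $-k\sgn\xi\,H_\lambda/H_\nu$ if the move is allowed, and $0$ otherwise. This gives~\eqref{eq:remove}.
\end{proof}

%============================================================
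\subsection{The logarithm of a Schur function}
%============================================================

Let $\ba=(a_0,a_1,\dots)$ be indeterminates, and let $\Lambda=\qs[\hbar,\ba]$. For $\varphi\in\Lambda[1/\hbar]$, we denote by $\varphi(\lambda)$ the value of $\varphi$ at
\[
a_j=\hbar^2\sum_{\square\in\lambda}(\hbar\kappa(\square))^j,\qquad j\ge0.
\]
We use two standard facts on polynomial functions of partitions, due to Kerov and Olshanski~\cite{KO}; see also~\cite{CGS,IO}.
\begin{itemize}
\item The functions $\lambda\mapsto\sum_{\square\in\lambda}\kappa(\square)^j$, for $j\ge0$, are algebraically independent on the set of all partitions. Thus $\varphi$ is determined by its values.
\item Let $\mu$ be a partition with no part equal to $1$. The sum of $\chi^\lambda(\sigma)/\chi^\lambda(\mathrm{id})$, over all $\sigma\in\mathcal S_{|\lambda|}$ whose non-trivial cycles have type $\mu$, is a polynomial in these functions with rational coefficients.
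\end{itemize}

From now on in this section, $p_1=1$ and $\bp=(p_2,p_3,\dots)$. By~\eqref{eq:omega} and the above facts, there is a unique series $S\in\Lambda[1/\hbar][[\bp]]$, with no constant term in $\bp$, such that
\[
\omega_\lambda(\bp)=\exp\big(S(\lambda)/\hbar^2\big)\qquad\text{for all }\lambda.
\]
The empty partition shows that $S$ vanishes at $\ba=0$. Likewise, $U_\lambda$ is the value at $\lambda$ of
\[
\sU(c)=c\,\exp\bigg(-\sum_{l\ge1,\,j\ge0}\frac{\hbar^{2l-2}}l\binom{2l+j-1}j\frac{a_j}{c^{2l+j}}\bigg)
=:c-\sum_{j\ge0}\frac{b_j}{c^{j+1}}.
\]
We have $b_0=a_0$, and $b_j-(j+1)a_j$ is a polynomial in $\hbar,a_0,\dots,a_{j-1}$. Consequently,
\begin{equation}\label{eq:generators}
\Lambda=\qs[\hbar,b_0,b_1,\dots].
\end{equation}

Adding or removing a $k$-ribbon is described by the operators
\[
\Delta_{\pm k}\varphi=\frac{\varphi(\ba^\pm)-\varphi(\ba)}{\hbar^2},
\qquad\text{where}\quad a^\pm_j=a_j\pm\hbar^2\sum_{i=0}^{k-1}(c\pm i\hbar)^j .
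\]
By Taylor's formula they send $\Lambda$ into $\Lambda[c]$, and for $\varphi\in\Lambda$,
\begin{equation}\label{eq:Taylor}
\Delta_{\pm k}\varphi\equiv\pm k\,\nabla\varphi\pmod\hbar,
\qquad\text{where}\quad\nabla=\sum_{j\ge0}c^j\frac\partial{\partial a_j}.
\end{equation}
If $\nu=\lambda\pm\xi$, then $\omega_\nu/\omega_\lambda$ is the value of $\exp(\Delta_{\pm k}S)$ at $\lambda$, with $c=\hbar\kappa_{\min}(\xi)$ for an addition and $c=\hbar\kappa_{\max}(\xi)$ for a removal. The coefficient of each monomial in $\bp$ in this exponential is a polynomial in $c$. We may therefore divide~\eqref{eq:MN} by $\omega_\lambda$ and apply Lemma~\ref{lem:ribbon}. For all $k\ge1$, we obtain
\begin{align}
k\,p_k&=[c^{-1}]\,\exp(\Delta_kS)\prod_{i=0}^{k-1}\frac1{\sU(c+i\hbar)},\label{eq:I}\\
\frac{\hbar^2k^2}{\omega_\lambda}\,\frac{\partial\omega_\lambda}{\partial p_k}
&=-\bigg([c^{-1}]\,\exp(\Delta_{-k}S)\prod_{i=0}^{k-1}\sU(c-i\hbar)\bigg)(\lambda).\label{eq:II}
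\end{align}
Identity~\eqref{eq:I} holds at every $\lambda$, hence in $\Lambda[1/\hbar][[\bp]]$. In~\eqref{eq:II} with $k=1$, one sets $p_1=1$ after differentiating.

\begin{propo}\label{pro:regular}
The series $S$ contains no negative power of $\hbar$.
\end{propo}

\begin{proof}
Suppose otherwise. Choose a monomial $p_\mu$ of minimal degree whose coefficient in $S$ is of the form $S_\mu=\hbar^{-e}(T+O(\hbar))$, with $e\ge1$ and $T\in\qs[\ba]$ non-zero. By minimality, the coefficient of $p_\mu$ in $\exp(\Delta_kS)$ differs from $\Delta_kS_\mu$ by an element of $\Lambda[c]$. Extracting the coefficient of $\hbar^{-e}p_\mu$ in~\eqref{eq:I} thus gives
\[
[c^{-1}]\,\frac{\nabla T}{\sU(c)^k}\bigg|_{\hbar=0}=0\qquad\text{for all }k\ge1.
\]
If the polynomial $\nabla T$ were non-zero, of degree $k-1$ in $c$, the left-hand side would be its leading coefficient. So $\nabla T=0$ and $T$ is constant. Since $S$ vanishes at $\ba=0$, we get $T=0$, a contradiction.
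\end{proof}

It follows that $\sG:=\exp(\Delta_1S)$ belongs to $\Lambda[c][[\bp]]$. By~\eqref{eq:Taylor},
\begin{equation}\label{eq:power}
\exp(\Delta_{\pm k}S)\equiv\sG^{\pm k}\pmod\hbar .
\end{equation}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Counting planar factorizations}
\label{sec:fact}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

%============================================================
\subsection{Solving the equations order by order}
\label{sec:order}
%============================================================

\begin{Lemma}\label{lem:G}
Let $K$ be a $\qs$-algebra, let $U\in c+tK[1/c][[t]]$, and let $p_1,p_2,\ldots\in K$ with $p_1$ invertible. There is a unique $G\in K[[t,c]]$ such that $[c^{-1}](G/U)^k=kp_k$ for all $k\ge1$. Modulo $t^{n+1}$, it depends only on $U$ modulo $t^{n+1}$.
\end{Lemma}

\begin{proof}
Write $G=\sum g_{n,j}t^nc^j$. The constant term of the first equation gives $g_{0,0}=p_1$. For $(n,k)\ne(0,1)$, the coefficient of $t^nc^{-1}$ in $(G/U)^k$ is $kp_1^{k-1}g_{n,k-1}$, plus terms that involve only $U$ modulo $t^{n+1}$ and the $g_{n',j}$ with $(n',j)$ lexicographically smaller than $(n,k-1)$.
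\end{proof}

Equation~\eqref{eq:sym1} gives $U$ modulo $t^{n+1}$ in terms of $U$ and the $G_i$ modulo $t^n$. Together with the lemma, this proves the existence and uniqueness in Theorem~\ref{thm:sym}.

Now replace each $p_{i,k}$ by $\alpha_i^kp_{i,k}$, and $t$ by $t/(\alpha_1\cdots\alpha_m)$. This leaves $F$ unchanged. By uniqueness, it leaves $U$ unchanged and multiplies $G_i$ by $\alpha_i$. It is therefore enough to prove~\eqref{eq:sym3} at $p_{1,1}=\dots=p_{m,1}=1$, the other $p_{i,k}$ being indeterminates. We assume this for the rest of the section.

%============================================================
\subsection{Averages over partitions}
%============================================================

Let $\bp_i=(p_{i,2},p_{i,3},\dots)$, and let $\bp$ now stand for the union of these families. Let $\sG_i$ be the series $\sG$ in the variables $\bp_i$. Set
\[
w_\lambda=\frac{t^{|\lambda|}}{\hbar^{2|\lambda|}H_\lambda^2}\prod_{i=1}^m\omega_\lambda(\bp_i),
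\qquad Z=\sum_\lambda w_\lambda .
\]
By Frobenius' formula~\cite[App.~A]{LZ}, the series $Z$ counts all $m$-tuples of permutations with product the identity, weighted as in $F$ and by an extra factor $\hbar^{-2n}\prod_i\hbar^{n-\cyc(\sigma_i)}$. Its logarithm counts the transitive ones. For these, the extra factor is $\hbar^{2g-2}$, where $g\ge0$ is the genus. Hence
\begin{equation}\label{eq:genus}
\hbar^2\log Z=F+O(\hbar^2),
\end{equation}
and this also holds before the $p_{i,1}$ are set to $1$.

For $\varphi\in\Lambda[[\bp]]$, we define the average
\[
\langle\varphi\rangle=\frac1Z\sum_\lambda w_\lambda\,\varphi(\lambda)\ \in\ \qs[\hbar,1/\hbar][[t,\bp]].
\]
It is linear over $\qs[\hbar]$, and can be computed monomial by monomial in $\bp$. It satisfies the following loop equation.

\begin{Lemma}\label{lem:loop}
For $j\ge0$ and $\varphi\in\Lambda[[\bp]]$,
\[
\langle b_j\varphi\rangle=t\,\bigg\langle[c^{-1}]\,\frac{c^j\,\sG_1\cdots\sG_m}{\sU}\,\big(\varphi+\hbar^2\Delta_1\varphi\big)\bigg\rangle .
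\]
\end{Lemma}

\begin{proof}
By~\eqref{eq:remove} with $k=1$, we have $b_j(\nu)=\hbar^2\sum_{\lambda=\nu-\square}(\hbar\kappa(\square))^jH_\nu/H_\lambda$. Exchanging the sums over $\nu$ and $\lambda$ gives
\[
\sum_\nu w_\nu\,b_j(\nu)\varphi(\nu)
=t\sum_\lambda w_\lambda\sum_{\nu=\lambda+\square}\frac{H_\lambda}{H_\nu}\,(\hbar\kappa(\square))^j\,\varphi(\nu)\prod_{i=1}^m\frac{\omega_\nu(\bp_i)}{\omega_\lambda(\bp_i)}.
\]
Here $\varphi(\nu)$ and $\omega_\nu(\bp_i)/\omega_\lambda(\bp_i)$ are the values of $\varphi+\hbar^2\Delta_1\varphi$ and $\sG_i$ at $\lambda$, with $c=\hbar\kappa(\square)$. We conclude by applying~\eqref{eq:add}, with $k=1$, to the inner sum.
\end{proof}

The next proposition is the formal substitute for the existence of a dominant partition.

\begin{propo}\label{pro:mult}
For $\varphi\in\Lambda[[\bp]]$, the series $\langle\varphi\rangle$ contains no negative power of $\hbar$. The map $\cE:\varphi\mapsto\langle\varphi\rangle|_{\hbar=0}$ is a ring homomorphism from $\Lambda[[\bp]]$ to $\qs[[t,\bp]]$.
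\end{propo}

\begin{proof}
We prove the first statement for $[t^n]\langle\varphi\rangle$, for all $\varphi$ at once, by induction on $n$. By~\eqref{eq:generators}, it suffices to treat monomials in the $b_j$. We have $\langle1\rangle=1$. By Lemma~\ref{lem:loop} and Proposition~\ref{pro:regular}, the average of any other monomial is $t$ times the average of an element of $\Lambda[[\bp]]$. This gives both the case $n=0$ and the induction step.

In particular, $\cE$ vanishes on multiples of $\hbar$. Lemma~\ref{lem:loop} thus gives
\begin{equation}\label{eq:loop0}
\cE(b_j\varphi)=t\,\cE(\Psi_j\varphi),\qquad\text{where}\quad\Psi_j=[c^{-j-1}]\,\frac{\sG_1\cdots\sG_m}\sU .
\end{equation}
Fix $\psi$, and let $C(\varphi)=\cE(\varphi\psi)-\cE(\varphi)\cE(\psi)$. Then $C(1)=0$, and $C(b_j\varphi)=t\,C(\Psi_j\varphi)$ by~\eqref{eq:loop0}. So if all values of $C$ are divisible by $t^n$, they are all divisible by $t^{n+1}$. Hence $C=0$.
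\end{proof}

%============================================================
\subsection{The planar limit: proof of Theorem~\ref{thm:sym}}
%============================================================

Apply $\cE$ to each coefficient in $c$, and define $U=\cE(\sU)$ and $G_i=\cE(\sG_i)$. Since $\cE$ is a homomorphism, \eqref{eq:loop0} with $\varphi=1$ gives~\eqref{eq:sym1}, while~\eqref{eq:I} and~\eqref{eq:power} give~\eqref{eq:sym2}.

These identities hold a priori in $\qs((1/c))[[t,\bp]]$. But the $G_i$ contain no negative power of $c$, so~\eqref{eq:sym1} shows by induction that $[t^n](U/c)$ involves no exponent of $c$ below $-2n$. The identities therefore hold in $K((c))[[t]]$, with $K=\qs[[\bp]]$, and $(U,G_1,\dots,G_m)$ is the unique solution found in Section~\ref{sec:order}.

Finally, $\hbar^2\,t\,\partial_t\log Z=\langle a_0\rangle=\langle b_0\rangle$, and $\hbar^2k^2\,\partial\log Z/\partial p_{i,k}$ is the average of~\eqref{eq:II}, written in the variables $\bp_i$. Setting $\hbar=0$ and using~\eqref{eq:genus} and~\eqref{eq:power}, we obtain~\eqref{eq:sym3}.\qed

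%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Back to bipartite maps}
\label{sec:maps}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

We return to the notation of Theorem~\ref{thm:main}. We shall show that its system has a unique solution, and then build from it the solution of~\eqref{eq:sym1}--\eqref{eq:sym2} for $m=3$. Write $P(u)=\sum_kx_ku^k$ and $Q(u)=\sum_ky_ku^k$. By~\eqref{eq:Theta},
\begin{equation}\label{eq:twosides}
\Theta=P(X)+E=Q(tY)+\widetilde E,
\qquad\text{with}\quad E\in K[1/z][[t]],\quad\widetilde E\in zK[[t,z]].
\end{equation}
Let $\KK$ be the fraction field of $K$, let $\bz=t/z$, and let $\cR=\KK[[z,\bz]]$. This is the subring of $\KK((z))[[t]]$ formed by the series in which the coefficient of $t^n$ is $O(z^{-n})$. Symmetrically, it is a subring of $\KK((\bz))[[t]]$.

%============================================================
\subsection{Existence and uniqueness}
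%============================================================

\begin{Lemma}\label{lem:exist}
The system~\eqref{eq:main1}--\eqref{eq:main2} has a unique solution. Moreover, $X/z$ and $tY/\bz$ are units of $\cR$, and $\Theta\in\cR$.
\end{Lemma}

\begin{proof}
Let a superscript $[n]$ denote the coefficient of $t^n$. At $t=0$ we have $X=f_1z$, $\Theta=P(f_1z)$ and $U=c$. Lemma~\ref{lem:G} gives $G^{[0]}$, whose constant term is $f_1$. Then~\eqref{eq:main1} gives $Y^{[0]}$, which is indeed of the form $1/z+O(1)$.

Let $n\ge1$, and assume that all lower orders are known. The unknown part of $\Theta^{[n]}$ is $\delta=[z^{>0}]P'(f_1z)B^{[n]}$. At order $n$, Equation~\eqref{eq:main1} reads
\begin{equation}\label{eq:ordern}
B^{[n]}Y^{[0]}+f_1zW^{[n]}-G^{[n]}(\Theta^{[0]})-\delta\,(G^{[0]})'(\Theta^{[0]})=R_n,
\end{equation}
where $R_n$ is the coefficient of $t^n$ in $G(\Theta)-XY$, computed from $W,B,G$ truncated after order $n-1$. On the left-hand side, only the first term contains negative powers of $z$. So the negative part of~\eqref{eq:ordern} determines $[z^{\le0}]B^{[n]}$.

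The unknown part of $[t^n]\,\Theta^jX'/X$ is
\[
j\,(\Theta^{[0]})^{j-1}\,\frac\delta z+(\Theta^{[0]})^j\bigg(\frac{B^{[n]}}{f_1z}\bigg)'.
\]
Its residue depends only on $[z^{\le0}]B^{[n]}$. Thus $U^{[n]}$ is now known, and Lemma~\ref{lem:G} gives $G^{[n]}$. The constant term of~\eqref{eq:ordern} then determines $[z^1]B^{[n]}$, and its positive part determines $W^{[n]}$. Each step has exactly one solution, with coefficients in $K$.

We always have $tY/\bz=zY\in\cR$. If the truncation of $X/z$ lies in $\cR$, so do the series $XY$, $\Theta$ and $G(\Theta)$ computed from the truncations. Then $R_n=O(z^{-n})$, which forces $B^{[n]}=O(z^{1-n})$. By induction $X/z\in\cR$, and hence $\Theta\in\cR$. Finally, $X/z$ and $tY/\bz$ have constant terms $f_1$ and $1$.
\end{proof}

%============================================================
\subsection{Two changes of variables: proof of Theorem~\ref{thm:main}}
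%============================================================

Modulo $t$, the series $\Theta$ equals $x_1f_1z+O(z^2)$ in $\KK((z))[[t]]$, and $y_1\bz+O(\bz^2)$ in $\KK((\bz))[[t]]$. So the substitution $c=\Theta$ defines an isomorphism from $\KK((c))[[t]]$ onto each of these two rings. Every $R\in\cR[1/t]$ thus has two expansions in $c$. We denote them by $R_+$ (through $z$) and $R_-$ (through $\bz$). Of course, $\Theta_+=\Theta_-=c$. Note that $X$ and $Y$ are units of $\cR[1/t]$.

Both substitutions preserve residues: the form $\Theta^jd\Theta$ is exact for $j\ne-1$, and has residue $1$ for $j=-1$. Moreover, an element of $\cR[1/t]$ has the same constant term in $z$ and in $\bz$, and $z\partial_z=-\bz\partial_{\bz}$ at fixed $t$. Hence, for $R,T\in\cR[1/t]$,
\begin{equation}\label{eq:res}
[c^{-1}]\,R_\pm\,\partial_cT_\pm=\pm[z^{-1}]\,R\,T'.
\end{equation}

\smallskip\noindent{\bf The series $G_1$ and $G_2$.}
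By~\eqref{eq:main1}, the series $\Theta^j(X'/X+Y'/Y)$ is the $z$-derivative of a power series in $\Theta$. Therefore
\begin{equation}\label{eq:XY}
[z^{-1}]\,\Theta^j\,\frac{X'}X=-[z^{-1}]\,\Theta^j\,\frac{Y'}Y\qquad\text{for }j\ge0.
\end{equation}
At $t=0$, both $x_1X_+/c$ and $y_1tY_-/c$ lie in $1+c\,\KK[[c]]$, so they have logarithms in $\KK((c))[[t]]$. By~\eqref{eq:res}, for $j\ge1$,
\begin{align*}
[c^{-j}]\log\frac{x_1X_+}c&=-\frac1j\,[c^{-1}]\,c^j\,\frac{\partial_cX_+}{X_+}=-\frac1j\,[z^{-1}]\,\Theta^j\frac{X'}X,\\
[c^{-j}]\log\frac{y_1tY_-}c&=-\frac1j\,[c^{-1}]\,c^j\,\frac{\partial_cY_-}{Y_-}=\frac1j\,[z^{-1}]\,\Theta^j\frac{Y'}Y.
\end{align*}
By~\eqref{eq:U} and~\eqref{eq:XY}, both logarithms have negative part $\log(U/c)$. There exist thus units $G_1,G_2$ of $\KK[[t,c]]$ such that
\begin{equation}\label{eq:G12}
X_+=U/G_1\qquad\text{and}\qquad tY_-=U/G_2.
\end{equation}
We set $G_3=G$.

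\smallskip\noindent{\bf Equations~\eqref{eq:sym2}.}
For $i=3$, this is~\eqref{eq:main2}. For $i=1,2$, we use~\eqref{eq:res} and~\eqref{eq:twosides}. As $X'/X$ and $Y'/Y$ have residues $1$ and $-1$, we get
\begin{align*}
[c^{-1}](G_1/U)^k&=[z^{-1}]\,X^{-k}\Theta'=kx_k+[z^{-1}]\,X^{-k}E',\\
[c^{-1}](G_2/U)^k&=-[z^{-1}]\,(tY)^{-k}\Theta'=ky_k-[z^{-1}]\,(tY)^{-k}\widetilde E'.
\end{align*}
The last terms vanish, because all exponents of $z$ are at most $-3$ in $X^{-k}E'$, and are positive in $Y^{-k}\widetilde E'$.

\smallskip\noindent{\bf Equation~\eqref{eq:sym1}.}
The series $Q(tY)Y'/Y$ is a derivative, and $\widetilde EY'/Y$ has no negative power of $z$. So both sides of~\eqref{eq:XY} vanish for $j=1$. This means that $U$ has no constant term in $c$.

By~\eqref{eq:main1} we have $X_-Y_-=G$. Hence, by~\eqref{eq:G12},
\[
U+t\,\frac{G_1G_2G_3}U=G_1\,(X_++X_-).
\]
Taking $R=\Theta^jX$ and $T=\Theta$ in~\eqref{eq:res}, for $j\ge0$, shows that $X_++X_-$ has no negative power of $c$. Extracting the negative part of the above identity thus gives~\eqref{eq:sym1}.

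\smallskip\noindent{\bf Conclusion.}
We have shown that $(U,G_1,G_2,G_3)$ is the solution described in Theorem~\ref{thm:sym}, over $\KK$. The expressions of $M$ and $M_k^\diamond$ follow from~\eqref{eq:sym3} and~\eqref{eq:rooting}, since the term $j=1$ of~\eqref{eq:U} vanishes. With~\eqref{eq:G12} and~\eqref{eq:res}, the same equations give
\[
M_k^\circ=-\frac{x_k}k\,[z^{-1}]\,X^k\Theta',\qquad
M_k^\bullet=\frac{y_k}k\,[z^{-1}]\,(tY)^k\Theta'.
\]
An integration by parts completes the proof.\qed

%============================================================
\subsection{When faces are not weighted}
\label{sec:blossom}
%============================================================

Since $U$ has no constant term, we have $(1+c)/U=1+1/c+O(1/c^2)$, whatever the weights. Thus, for any polynomial $\pi$,
\begin{equation}\label{eq:unweighted}
[c^{-1}]\,\pi\bigg(\frac{1+c}U\bigg)=\pi'(1).
\end{equation}
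Assume now that $f_k=1$ for all $k$. By~\eqref{eq:unweighted} and Lemma~\ref{lem:G}, we have $G=1+c$, that is, $\Theta=XY-1$. Then~\eqref{eq:twosides} gives $Y=(P(X)+1+E)/X$ and $X=(Q(tY)+1+\widetilde E)/Y$. It follows that
\begin{equation}\label{eq:blossom}
W=[z^{\ge0}]\sum_{k\ge1}x_k(z+B)^{k-1},\qquad
B=[z^{\le1}]\sum_{k\ge1}t^ky_k\Big(\frac1z+W\Big)^{k-1}.
\end{equation}
These are the blossom tree equations of~\cite{BMS}, with $t^ky_k$ in place of $y_k$. As in that paper, let $W_i$ and $B_i$ be the coefficients of $z^i$ in the two sums. Then $X=z+Q(tY)/Y-\sum_{i\ge2}B_iz^i$. Discarding derivatives, we find
\begin{align*}
M_2^\bullet&=-t^2y_2\,[z^{-1}]\,XY^2Y'
=\frac{t^2y_2}3\,[z^{-1}]\,(1-2B_2z-3B_3z^2)\,Y^3\\
&=t^2y_2\big((W_0-B_2)^2+W_1-B_3-B_2^2\big).
\end{align*}
This is the formula of Bousquet-M\'elou and Schaeffer.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Maps with marked faces}
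\label{sec:marked}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

In this section $x_k=y_k=0$ for $k>d$, so that $\Theta$ is a Laurent polynomial in $z$ with exponents between $-d$ and $d$. Let $L=\qs(x_1,\dots,x_d,y_1,\dots,y_d,v_0,\dots,v_r)$, and let $\cA$ be the ring of series of $L[[t]]$ that are algebraic over $L(t)$. By Theorem~\ref{thm:main}, giving the root face the weight $v^k$ instead of $f_k$ yields the series
\begin{equation}\label{eq:rootface}
\sum_{k\ge1}v^k\,\frac{M_k^\diamond}{f_k}=[c^{-1}]\log\Big(1-v\,\frac UG\Big).
\end{equation}

%============================================================
\subsection{The degree of the root face}
%============================================================

When $f_k=1$ for all $k$, Equations~\eqref{eq:blossom} form a finite polynomial system whose Jacobian is invertible at $t=0$. Hence $X$, $Y$ and $\Theta$ lie in $\cA[z,1/z]$. Let $v$ be any of the variables~$v_a$.

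\begin{propo}\label{pro:rootface}
Assume that $f_k=1$ for all $k$. Let $z_1,\dots,z_d$ be the solutions of $X(z)Y(z)=1+c$, seen as Puiseux series in $t$, that vanish at $t=0$. Then
\[
U(c)=(-1)^{d-1}\,t^dy_d\prod_{i=1}^dY(z_i)
\qquad\text{and}\qquad
\sum_{k\ge1}M_k^\diamond\,v^k=\gamma+\frac1{1-v},
\]
where $\gamma=1/(v-1)+O(t)$ is the series defined by $1+\gamma=v\,U(\gamma)$. Both $U$ and $\gamma$ are algebraic.
\end{propo}

\begin{proof}
At $t=0$, the polynomial $z^d(c-\Theta)$ reduces to $z^d(c-P(z))$, so there are indeed $d$ such solutions. Write $1-\Theta/c=D(z)\prod_i(1-z_i/z)$, where $D$ is a polynomial. By~\eqref{eq:U} and~\eqref{eq:XY},
\begin{align*}
\log\frac Uc&=[z^{-1}]\Big(\log D(z)+\sum_i\log(1-z_i/z)\Big)\Big(\frac1z-\big(\log(zY)\big)'\Big)\\
&=\log D(0)+\sum_i\log\big(z_iY(z_i)\big).
\end{align*}
The coefficient of $z^{-d}$ in $\Theta$ is $t^dy_d$, so that $cD(0)\prod_iz_i=(-1)^{d-1}t^dy_d$. This gives the first formula, and shows that $U$ is algebraic. As $U$ does not involve $v$, any algebraic equation for $(1+c)/U$ gives, at $c=\gamma$, a non-trivial equation for $\gamma$.

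The series $(1+c-vU)/c$ lies in $L[1/c][[t]]$ and vanishes at $c=\gamma$. We can thus write
\begin{equation}\label{eq:factor}
1+c-vU=(1-v)(c-\gamma)\,u,\qquad\text{with}\quad u\in1+tc^{-1}L[1/c][[t]].
\end{equation}
The right-hand side of~\eqref{eq:rootface} is then $[c^{-1}]\log u=[c^{-1}]u$. The constant term of~\eqref{eq:factor} shows that this equals $\gamma+1/(1-v)$.
\end{proof}

%============================================================
\subsection{Three families of series}
%============================================================

To mark $r$ further faces, we take
\[
f_k=1+\sum_{a=1}^r\varepsilon_av_a^k
\]
and expand all series in $\varepsilon_1,\dots,\varepsilon_r$. For $\alpha\in\mathbb N^r$, a subscript $\alpha$ denotes the coefficient of $\varepsilon^\alpha$. In particular, $X_0,Y_0,\Theta_0,U_0$ and $G_0=1+c$ are the series of the previous subsection. We shall show that all other coefficients belong to one of three families.

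The first one, $\cZ$, is the ring of series of $L((z))[[t]]$ that are quotients of two polynomials of $\cA[z]$. The following lemma is the classical argument for diagonals of rational functions~\cite[Sec.~6.3]{Stanley}. It remains valid with $L(c)$ in place of $L$.

\begin{Lemma}\label{lem:Z}
If $R\in\cZ$ and $i\in\mathbb Z$, then $[z^{\le i}]R\in\cZ$ and $[z^i]R\in\cA$.
\end{Lemma}

\begin{proof}
After multiplying by a power of $z$, we may assume that $i=-1$. Up to a constant, the denominator of $R$ factors as $D_-D_+$, where $D_-$ is monic and collects the Puiseux roots that vanish at $t=0$, and $D_+(0)=1$. Both factors lie in $\cA[z]$. Write $R=N_-/D_-+N_+/D_+$, with $N_\pm\in\cA[1/t][z]$ and $\deg N_-<\deg D_-$. The first fraction contains only negative powers of $z$, and the second one contains none. So $[z^{\le-1}]R=N_-/D_-$, and $[z^{-1}]R$ is a coefficient of $N_-$.
\end{proof}

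The second family, $\cC$, is the ring of series of $L[1/c][[t]]$ that are algebraic over $L(t,c)$. It contains $U_0/c$ and its inverse, and also
\[
V:=\frac{1+c}{U_0}=1+\frac1c+O(t).
\]
For $0\le a\le r$, let $\gamma_a$ be the series $\gamma$ associated with $v=v_a$, so that $V(\gamma_a)=v_a$. Their values at $t=0$ show that $\gamma_a$, $U_0(\gamma_a)$, $V'(\gamma_a)$ and $\gamma_a-\gamma_b$ (for $a\ne b$) are units of $\cA$.

The third family, $\cG\subset L[[t,c]]$, consists of the linear combinations over $\cA$ of the series $(c-\gamma_a)^{-l}$, with $l\ge1$ and $0\le a\le r$. By partial fraction expansion, it is closed under products. For $g\in c^{-1}\cC$, we have
\begin{equation}\label{eq:Cauchy}
[c^{-1}]\,\frac{g(c)}{(c-\gamma_a)^l}=-\frac{g^{(l-1)}(\gamma_a)}{(l-1)!},
\end{equation}
as one checks when $g$ is a negative power of $c$. The right-hand side lies in $\cA$, because algebraicity is preserved by differentiation and substitution. Consequently, $[c^{-1}]\,g\rho\in\cA$ for all $g\in\cC$ and $\rho\in\cG$.

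%============================================================
\subsection{Several faces: proof of Proposition~\ref{pro:marked}}
%============================================================

\begin{Lemma}\label{lem:induction}
For all $\alpha\ne0$, we have $G_\alpha\in\cG$, $\ X_\alpha,Y_\alpha,\Theta_\alpha\in\cZ$, and $U_\alpha\in\cC$.
\end{Lemma}

\begin{proof}
We assume the result for all non-zero $\beta<\alpha$, in the componentwise order, and prove the three statements in turn.

\smallskip\noindent\emph{The series $G_\alpha$.}
Equations~\eqref{eq:main2} say that, for every polynomial $\pi$,
\[
[c^{-1}]\,\pi(G/U)=\pi'(1)+\sum_{a=1}^r\varepsilon_av_a\pi'(v_a).
\]
Subtract~\eqref{eq:unweighted} and use Taylor's formula:
\[
\sum_{l\ge1}\frac1{l!}\,[c^{-1}]\,\pi^{(l)}\Big(\frac{1+c}U\Big)\Big(\frac{G-G_0}U\Big)^l=\sum_{a=1}^r\varepsilon_av_a\pi'(v_a).
\]
Now extract the coefficient of $\varepsilon^\alpha$. On the left-hand side, $U_\alpha$ does not occur, and $G_\alpha$ occurs only in the term $[c^{-1}]\pi'(V)G_\alpha/U_0$. By induction, the other terms are of the form $[c^{-1}]\pi^{(l)}(V)g\rho$, where $l\ge1$, and where $g\in c^{-1}\cC$ and $\rho\in\cG$ do not depend on $\pi$. By~\eqref{eq:Cauchy}, we obtain
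\begin{equation}\label{eq:Galpha}
[c^{-1}]\,\frac{\pi'(V)}{U_0}\,G_\alpha=\sum_a\sum_{l\ge1}e_{a,l}\,\pi^{(l)}(v_a)\qquad\text{for all }\pi,
\end{equation}
with finitely many non-zero coefficients $e_{a,l}\in\cA$, independent of $\pi$.

If we replace $G_\alpha$ by $(c-\gamma_a)^{-l}$, the left-hand side of~\eqref{eq:Galpha} becomes a linear combination over $\cA$ of $\pi'(v_a),\dots,\pi^{(l)}(v_a)$. The last coefficient is $-V'(\gamma_a)^{l-1}/((l-1)!\,U_0(\gamma_a))$, which is a unit. By triangularity, \eqref{eq:Galpha} has a solution in $\cG$.

It has only one solution in $L[[t,c]]$. Indeed, the difference $R$ of two solutions satisfies $[c^{-1}](V-1)^kR/U_0=0$ for all $k\ge0$. Since $(V-1)^k/U_0=c^{-k-1}+O(t)$, the series $R$ cannot have a non-zero term of lowest order in $t$. Hence $G_\alpha\in\cG$.

\smallskip\noindent\emph{The series $X_\alpha$, $Y_\alpha$ and $\Theta_\alpha$.}
Substituting $\Theta_0$ for $c$ in an element of $\cG$ gives an element of $\cZ$, and $\cG$ is closed under differentiation. So the coefficient of $\varepsilon^\alpha$ in~\eqref{eq:main1} can be written
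\[
\frac{X_\alpha}{X_0}+\frac{Y_\alpha}{Y_0}=\frac{\Theta_\alpha+N}{X_0Y_0},\qquad\text{with }N\in\cZ.
\]
The first fraction contains only non-positive powers of $z$, and the second one only positive powers. Thus
\begin{equation}\label{eq:split}
X_\alpha=X_0\,[z^{\le0}]\frac{\Theta_\alpha+N}{X_0Y_0},\qquad
Y_\alpha=Y_0\,[z^{>0}]\frac{\Theta_\alpha+N}{X_0Y_0}.
\end{equation}
On the other hand, \eqref{eq:Theta} and Lemma~\ref{lem:Z} give
\[
\Theta_\alpha-[z^{>0}]\,P'(X_0)X_\alpha-[z^{\le0}]\,tQ'(tY_0)Y_\alpha\in\cZ.
\]
Write $\Theta_\alpha=\sum_{|i|\le d}\theta_iz^i$, insert~\eqref{eq:split}, and extract the coefficients of $z^{-d},\dots,z^d$. By Lemma~\ref{lem:Z}, we obtain $2d+1$ linear equations for the $\theta_i$, with coefficients in $\cA$.

Consider the associated homogeneous system at $t=0$. It first gives $\theta_i=0$ for $i\le0$. As $X_0Y_0=1+P(z)$ at $t=0$, the term $X_\alpha$ then vanishes, so that $\theta_i=0$ for $i>0$ as well. The determinant of the system is therefore a unit of $\cA$. Hence all $\theta_i$ lie in $\cA$, and $X_\alpha,Y_\alpha\in\cZ$ by~\eqref{eq:split}.

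\smallskip\noindent\emph{The series $U_\alpha$.}
Choose $a$ such that $\alpha_a>0$, and let a dot denote $\partial/\partial\varepsilon_a$. Differentiating~\eqref{eq:U} and integrating by parts, we get
\[
\dot U=U\,[z^{-1}]\,\frac{\Theta'\dot X-\dot\Theta X'}{X\,(c-\Theta)}.
\]
Extract the coefficient of $\varepsilon^\alpha/\varepsilon_a$. By the previous step and Lemma~\ref{lem:Z}, used over $L(c)$, the series $U_\alpha$ is algebraic. It lies in $L[1/c][[t]]$, hence in $\cC$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{pro:marked}]
The case $r=0$ is Proposition~\ref{pro:rootface}. For $r\ge1$, the series we want is the coefficient of $\varepsilon_1\cdots\varepsilon_r$ in~\eqref{eq:rootface}, taken at $v=v_0$. Let a dot denote $\partial/\partial\varepsilon_1$. Since $\dot G/G$ has no residue, the derivative of~\eqref{eq:rootface} is
\[
[c^{-1}]\,\frac{\dot G-v_0\dot U}{G-v_0U}.
\]
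By~\eqref{eq:factor}, the inverse of $G_0-v_0U_0$ is the product of $(c-\gamma_0)^{-1}$ by an element of $\cC$. By Lemma~\ref{lem:induction}, each coefficient in $\varepsilon$ of the above expression is thus a finite sum of terms $[c^{-1}]\,g\rho$, with $g\in\cC$ and $\rho\in\cG$. All these terms lie in $\cA$.
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Maps with restricted degrees}
\label{sec:algo}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

The first part of Proposition~\ref{pro:algo} is the case $m=3$ of the following statement, since a rooted bipartite map with $n$ edges corresponds to $(n-1)!$ factorizations. The second part follows by taking $D_2=\{2\}$ and doubling $n$.

\begin{propo}
Given $n$ and subsets $D_1,\dots,D_m$ of $\{1,\dots,n\}$, one can compute, in time polynomial in $m$ and $n$, the number of planar factorizations of size $n$ in which all cycle lengths of $\sigma_i$ lie in $D_i$, for each $i$.
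\end{propo}

\begin{proof}
Set $p_{i,1}=1$. For $k\ge2$, set $p_{i,k}=0$ if $k\notin D_i$. If $k\in D_i$, set $p_{i,k}=1$ when $1\in D_i$, and $p_{i,k}=s^k$ otherwise, where $s$ is an indeterminate. Let $m'$ be the number of sets $D_i$ that do not contain $1$. The corresponding permutations are all without fixed points exactly when the exponent of $s$ is $m'n$. By Theorem~\ref{thm:sym}, the number we seek is
\[
-(n-1)!\,[s^{m'n}t^nc^{-2}]\,u,\qquad\text{where }u=U/c.
\]
Let $\tau=t/c^2$. With extractions still taken at fixed $t$, the system reads
\[
u=1-[c^{\le-2}]\,\frac{\tau\,G_1\cdots G_m}u,\qquad[c^{k-1}]\,(G_i/u)^k=k\,p_{i,k}.
\]
The series $G_i$ lie in $\qs[s][[c,\tau]]$, and so does $u$, by induction on the order in $t$. We compute in this ring modulo the ideal generated by $s^{m'n+1}$, $c^{2n+1}$ and $\tau^{n+1}$. The quotient has dimension $O(mn^3)$, and the monomial $s^{m'n}t^nc^{-2}=s^{m'n}\tau^nc^{2n-2}$ survives in it.

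The recursion of Section~\ref{sec:order} can be run in this quotient. Indeed, the extraction in the first equation only selects monomials, and the coefficient of $t^bc^{k-1}$ in $G_i$ is obtained from the coefficient of the \emph{same} monomial in $(G_i/u)^k$. There are $O(mn^2)$ such coefficients to compute. Each of them takes a polynomial number of operations in the quotient, and one division by $k\le2n+1$.

To bound the size of the numbers, choose a prime $q$ with $2n+1<q\le4n+2$, and compute modulo the smallest power of $q$ that exceeds $n!^m$. All divisions are possible and all numbers have $O(mn\log(n+1))$ digits. The answer is an integer between $0$ and $n!^m$, so it is recovered exactly.
\end{proof}

\noindent{\bf Remark.}
To obtain a single Hurwitz number of genus zero, keep one indeterminate $p_{i,k}$ for each cycle length $k\ge2$ occurring in $\sigma_i$, and truncate it at degree $n$. The running time remains polynomial as long as the number of such pairs $(i,k)$ is bounded.

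\end{document}
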